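# A short proof of the Sanders–Zhang theorem on pseudo-coherent complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders and Zhang computed the Balmer spectrum of pseudo-coherent complexes over a discrete valuation ring. We prove their theorem with three short lemmas, using only the splitting of complexes and the structure of finitely generated modules over such a ring. The argument also works over every Dedekind domain.

## 1. The theorem

Let $R$ be a discrete valuation ring with uniformizer $x$. Put $x^\infty=0$ and $\mathbb N=\{0,1,2,\dots\}$.

**The category.** Let $\mathcal K=D_{\mathrm{ps}}(R)$ be the derived category of complexes $X$ whose homology modules $H_n(X)$ are finitely generated and vanish for $n\ll0$. We write $\otimes$ for its derived tensor product and $\otimes_R$ for the ordinary tensor product of modules.

An *ideal* of $\mathcal K$ is a thick tensor ideal. It is *radical* if it contains $Y$ whenever it contains a tensor power of $Y$. It is *prime* if it is proper and contains $X$ or $Y$ whenever it contains $X\otimes Y$. Let $\langle X\rangle$ and $\sqrt{\langle X\rangle}$ be the smallest ideal and the smallest radical ideal containing $X$. The Balmer spectrum $\operatorname{Spc}(\mathcal K)$ is the set of prime ideals, with basic open sets $\{\mathcal P: X\in\mathcal P\}$ [B].

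**The lattice.** For nondecreasing $f,g:\mathbb N\to\mathbb N\cup\{\infty\}$, write $f\preceq g$ if there is an integer $c\ge1$ with
$$f(n)\le c\,g(cn)\qquad\text{for all }n\ge1 .$$
This is a preorder. Since $c$ can always be increased, pointwise maximum and minimum respect it. The equivalence classes $[f]$ therefore form a bounded distributive lattice $L$.

This is the lattice $(\mathsf{ASeq}/\mu)_+$ of [SZ]. There, for finite-valued sequences, $f\le_\mu g$ means that there are positive integers $A,k,N$ with $f(n)\le A\,g(2^kn)$ for $n\ge N$. This implies $f\preceq g$, because $f(n)\le f(Nn)\le A\,g(2^kNn)$ for all $n\geq1$. For the converse, take $2^k\ge c$. The sequences that attain $\infty$ form a single class above all others, which is the adjoined top element.

An *ideal* of $L$ is a nonempty down-set closed under $\vee$. It is *prime* if it is proper and contains $u$ or $w$ whenever it contains $u\wedge w$. The Hochster dual $\operatorname{Spec}(L)^\vee$ is the set of prime ideals, with basic open sets $\{\mathfrak p:u\in\mathfrak p\}$.

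**The invariant.** For $X\in\mathcal K$, $n\in\mathbb Z$ and $t\in\mathbb R$, put
$$X_n=H_n(X),\qquad X_{\le t}=\bigoplus_{n\le t}X_n .$$
Thus $X_{\le t}$ is a finitely generated *module*. Define $\ell_X(t)\in\mathbb N\cup\{\infty\}$ and $\lambda(X)\in L$ by
$$\operatorname{Ann}X_{\le t}=(x^{\ell_X(t)}),\qquad \lambda(X)=[\ell_X|_{\mathbb N}].$$
For nondecreasing $f$, the complex $R/x^f=\bigoplus_{n\ge0}(R/x^{f(n)})[n]$ has $\lambda(R/x^f)=[f]$. So $\lambda$ is surjective.

**Theorem (Sanders–Zhang).**

* **(a)** For every $X\in\mathcal K$, we have $\sqrt{\langle X\rangle}=\{Y:\lambda(Y)\le\lambda(X)\}$.
* **(b)** The map $[f]\mapsto\sqrt{\langle R/x^f\rangle}$ is an isomorphism from $L$ onto the lattice of principal radical ideals of $\mathcal K$.
* **(c)** The map $\mathfrak p\mapsto\lambda^{-1}(\mathfrak p)$ is a homeomorphism $\operatorname{Spec}(L)^\vee\to\operatorname{Spc}(\mathcal K)$.

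Part (c) is the main theorem of [SZ] (Theorem 1.4). Parts (a) and (b) correspond to their Corollary 10.19 and Theorem 11.1.

## 2. Previous work and what is new

Matsui and Takahashi [MT, §7] introduced ideals of $\mathcal K$ defined by the growth of torsion in homology.

The proof of the theorem in [SZ] draws on Sections 7–10 of that paper. It bounds the growth of objects of $\langle X\rangle$ through an inductive description of that ideal. It then develops a convolution calculus for sequences and compares the model complexes $R/x^f$. Arbitrary complexes are reached through models with prescribed multiplicities and cones of diagonal maps.

More recently, Zhu [Z, Lemma 2.2] condensed the generation step into one lemma, valid in a more general setting. Its proof expands a tensor power into blocks, counts the blocks in each degree, and builds a model with those multiplicities. It then adjusts the exponents by extensions and diagonal cones. That paper uses the Sanders–Zhang classification as an input.

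Our contribution is a simpler proof of the whole theorem. It follows the computation of radical ideals in a valuation ring.

* **Valuations add (Lemma 1).** The first degree in which $x^a$ acts nontrivially on homology is additive under $\otimes$. This identity replaces the convolution calculus and the expansion of tensor powers into blocks.
* **Large valuation implies divisibility (Lemma 3).** If all these valuations of $Z$ are at least twice those of $X$, then $Z$ is a direct summand of $X\otimes W$. The cofactor $W$ is made from the homology of $Z$ itself, whereas [SZ] and [Z] use free cofactors. This removes the reduction to models, the counting of multiplicities and the diagonal cones.

Zero complexes and complexes with free homology need no separate treatment. Section 4 extends the theorem to Dedekind domains, a case I have not seen in the literature.

I keep three ideas from earlier work. That a tensor square halves the relevant degree is due to [SZ, Lemma 10.4 and Proposition 10.15]. Taking a single large tensor power to reach a bound at degree $n/2$ appears in [Z, Lemma 2.2]. The lattice view of the spectrum comes from [BKS, KP]. No result of these papers is used below.

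## 3. The proof

We use two textbook facts.

**(F1) Splitting.** Every $X\in\mathcal K$ is isomorphic to the complex $\bigoplus_nX_n[n]$ with zero differential. Indeed, submodules of projective $R$-modules are projective, so a complex of projectives is a direct sum of shifted two-term resolutions of its homology modules.

Consequently, $Z$ is a direct summand of $X$ as soon as each $Z_n$ is a direct summand of $X_n$. We also get the Künneth formula
$$(X\otimes Y)_n\cong\bigoplus_{i+j=n}X_i\otimes_RY_j\ \oplus\bigoplus_{i+j=n-1}\operatorname{Tor}_1^R(X_i,Y_j).$$

**(F2) Absorption.** If $M$ is a finitely generated module and $\operatorname{Ann}M$ kills the module $N$, then $N$ is a direct summand of $M\otimes_RN$. Indeed, by the structure theorem $R/\operatorname{Ann}M$ is a direct summand of $M$, and $(R/\operatorname{Ann}M)\otimes_RN=N$.

For $a\in\mathbb N$, define
$$v_a(X)=\inf\{n:x^aX_n\ne0\}\in\mathbb Z\cup\{\infty\}.$$
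These numbers determine $\ell_X$, since
$$\ell_X(t)>a\iff v_a(X)\le t. \tag{1}$$

**Lemma 1.** *We have $v_a(X\otimes Y)=v_a(X)+v_a(Y)$.*

*Proof.* A Künneth term indexed by $(i,j)$ lies in degree at least $i+j$. It is killed by $x^a$ unless $i\ge v_a(X)$ and $j\ge v_a(Y)$. This proves $\ge$.

For $\le$, we may assume that $i=v_a(X)$ and $j=v_a(Y)$ are finite. The ideals of $R$ are totally ordered, so by (F2) one of $X_i$ and $Y_j$ is a direct summand of $X_i\otimes_RY_j$. Hence $x^a$ does not kill $(X\otimes Y)_{i+j}$. ∎

In particular $v_a(Y^{\otimes k})=k\,v_a(Y)$. By (1), this says
$$\ell_{Y^{\otimes k}}(t)=\ell_Y(t/k)\qquad(k\ge1,\ t\in\mathbb R). \tag{2}$$

**Lemma 2.** *We have*
$$\lambda(X[1])=\lambda(X),\qquad\lambda(X\oplus Y)=\lambda(X)\vee\lambda(Y),\qquad\lambda(X\otimes Y)=\lambda(X)\wedge\lambda(Y),$$
*and $\lambda(Y)\le\lambda(X)\vee\lambda(Z)$ for every exact triangle $X\to Y\to Z\to X[1]$. Hence the preimage under $\lambda$ of an ideal of $L$ is a radical ideal of $\mathcal K$.*

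*Proof.* Since $\ell_{X[1]}(t)=\ell_X(t-1)$, we have $\ell_{X[1]}(n)\le\ell_X(n)\le\ell_{X[1]}(2n)$ for $n\ge1$. This gives the first equality. The second holds because $\ell_{X\oplus Y}=\max(\ell_X,\ell_Y)$.

For the third, shift $X$ and $Y$ into nonnegative degrees. Then $v_a(X)+v_a(Y)$ lies between $\max(v_a(X),v_a(Y))$ and twice that maximum. By Lemma 1 and (1),
$$\ell_{X\otimes Y}(t)\le\min(\ell_X(t),\ell_Y(t))\le\ell_{X\otimes Y}(2t).$$

For a triangle, the sequence $X_{\le t}\to Y_{\le t}\to Z_{\le t}$ is exact. So $\ell_Y\le\ell_X+\ell_Z\le2\max(\ell_X,\ell_Z)$.

The preimage of an ideal is therefore closed under shifts, summands, extensions and tensoring with any object. It is radical because $\lambda(Y^{\otimes k})=\lambda(Y)$. ∎

**Lemma 3.** *Let $X,Z\in\mathcal K$ and let $c\ge1$ be an integer. If $\ell_Z(n)\le c\,\ell_X(n/2)$ for all $n\in\mathbb Z$, then $Z\in\langle X\rangle$.*

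*Proof.* Put $I_n=\operatorname{Ann}X_{\le n/2}$, so that $I_n^cZ_n=0$. By (F1) we may take $Z$ to have zero differential. The subcomplexes $\bigoplus_n(I_n^rZ_n)[n]$, for $0\le r\le c$, form a finite filtration of $Z$. It suffices to show that each successive quotient lies in $\langle X\rangle$. So we may assume that $I_nZ_n=0$ for all $n$.

Set
$$W=\bigoplus_{j\in\mathbb Z}Z_{\le2j}[j].$$
Its terms are finitely generated and vanish for $j\ll0$, so $W\in\mathcal K$. If $i\le n/2$, then $n\le2(n-i)$, so $Z_n$ is a direct summand of $W_{n-i}$. By the Künneth formula, $(X\otimes W)_n$ thus has the direct summand
$$\bigoplus_{i\le n/2}X_i\otimes_RZ_n=X_{\le n/2}\otimes_RZ_n .$$
By (F2), this module has $Z_n$ as a direct summand. By (F1), $Z$ is a direct summand of $X\otimes W$. ∎

**Proof of the Theorem.**

(a) By Lemma 2, $\{Y:\lambda(Y)\le\lambda(X)\}$ is a radical ideal containing $X$. It remains to show that each of its objects $Y$ has a tensor power in $\langle X\rangle$.

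Shift $Y$ into positive degrees, which does not change $\lambda(Y)$. Choose $c$ with $\ell_Y(t)\le c\,\ell_X(ct)$ for all integers $t\ge1$. This inequality then holds for all real $t$, because $\ell_Y(t)=\ell_Y(\lfloor t\rfloor)$ and $\ell_Y(t)=0$ for $t<1$. By (2),
$$\ell_{Y^{\otimes2c}}(n)=\ell_Y\!\left(\frac n{2c}\right)\le c\,\ell_X(n/2)\qquad\text{for all }n\in\mathbb Z.$$
Lemma 3 gives $Y^{\otimes2c}\in\langle X\rangle$.

(b) By (a), $\sqrt{\langle Y\rangle}\subseteq\sqrt{\langle X\rangle}$ if and only if $\lambda(Y)\le\lambda(X)$. Since $\lambda(R/x^f)=[f]$, the stated map is a well-defined order isomorphism, with inverse $\sqrt{\langle X\rangle}\mapsto\lambda(X)$. Hence it is an isomorphism of bounded lattices.

(c) Let $\mathcal P$ be a radical ideal of $\mathcal K$. By (a) and the surjectivity of $\lambda$, the set $\lambda(\mathcal P)$ is a down-set whose preimage is $\mathcal P$. It is closed under $\vee$ because $\mathcal P$ is closed under $\oplus$. Together with Lemma 2, this shows that $\mathfrak p\mapsto\lambda^{-1}(\mathfrak p)$ is a bijection from the ideals of $L$ to the radical ideals of $\mathcal K$.

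Every prime of $\mathcal K$ is radical. Since $\lambda$ is surjective and turns $\otimes$ into $\wedge$, an ideal $\mathfrak p$ is prime exactly when $\lambda^{-1}(\mathfrak p)$ is prime. We obtain a bijection $\operatorname{Spec}(L)^\vee\to\operatorname{Spc}(\mathcal K)$. It matches the basic open sets $\{\mathfrak p:\lambda(X)\in\mathfrak p\}$ with the basic open sets $\{\mathcal P:X\in\mathcal P\}$, so it is a homeomorphism. ∎

## 4. A by-product: Dedekind domains

Now let $R$ be a Dedekind domain that is not a field, for example $\mathbb Z$. Consider descending chains of ideals $I_0\supseteq I_1\supseteq\cdots$ of $R$. Write $I_\bullet\preceq J_\bullet$ if there is an integer $c\geq 1$ with $(J_{cn})^c\subseteq I_n$ for all $n\ge1$. Let $L_R$ be the poset of equivalence classes, and let $\lambda(X)$ be the class of $(\operatorname{Ann}X_{\le n})_{n\ge0}$.

**Proposition.** *The poset $L_R$ is a bounded distributive lattice. For every $X\in D_{\mathrm{ps}}(R)$ we have $\sqrt{\langle X\rangle}=\{Y:\lambda(Y)\le\lambda(X)\}$, and*
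$$\operatorname{Spc}(D_{\mathrm{ps}}(R))\cong\operatorname{Spec}(L_R)^\vee .$$

*Proof.* Record an ideal of $R$ by its family of exponents at the maximal ideals $\mathfrak m$, with all exponents $\infty$ for the zero ideal. Intersection, sum and product of ideals become componentwise maximum, minimum and sum. The preorder becomes that of Section 1, with one constant $c$ for all components. So $L_R$ is a bounded distributive lattice as before. The complexes $\bigoplus_{n\geq 0}(R/I_n)[n]$ show that $\lambda$ is surjective.

Let $\ell_X(t)$ be the family of exponents of $\operatorname{Ann}X_{\le t}$. Its component at $\mathfrak m$ is $\ell_{X_{\mathfrak m}}(t)$, computed over the discrete valuation ring $R_{\mathfrak m}$. Formula (2) and the estimates for $\ell$ in the proof of Lemma 2 hold in each component, with constants independent of $\mathfrak m$. So (2) and Lemma 2 hold over $R$.

Fact (F1) holds because $R$ is hereditary. Fact (F2) holds for modules of the form $M\oplus M$, with $M$ finitely generated, by the structure theorem over Dedekind domains:

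* If $M$ is torsion, then $R/\operatorname{Ann}M$ is a direct summand of $M$.
* Otherwise $M$ has a nonzero ideal $\mathfrak a$ as a direct summand, and $\mathfrak a\oplus\mathfrak a\cong R\oplus\mathfrak a^2$.

Replacing $X$ by $X\oplus X$ changes neither $\ell_X$ nor $\langle X\rangle$, so the proof of Lemma 3 applies. The proof of the Theorem uses only (2), Lemmas 2 and 3, and the surjectivity of $\lambda$, so it applies as well. ∎
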